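\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ACA}{\mathbf{ACA_0}}
\newcommand{\ACAp}{\mathbf{ACA_0^+}}

\title{A One-Lemma Proof of Hindman's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hindman's Theorem by choosing, once and for all, a decreasing sequence of IP sets on which as few color patterns occur as possible. One short lemma then suffices, and neither ultrafilters nor compactness are used. We also show that counting patterns shortens Towsner's proof of the theorem in $\ACAp$.
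\end{abstract}

\maketitle

\section{Introduction}

Our subject is the following theorem of Hindman \cite{hindman}.

\begin{theorem}\label{sums}
Whenever the positive integers are colored with finitely many colors, there is an infinite set whose non-empty sums of distinct elements all receive the same color.
\end{theorem}

Several shorter proofs have followed the original one. The proof of Galvin and Glazer (see \cite{comfort,hs}) is brief once one has the space of ultrafilters, its semigroup operation, and Ellis's lemma on idempotents \cite{ellis}. The proof of Furstenberg and Weiss \cite{fw} rests on comparable results in topological dynamics. The shortest elementary proofs we know are those of Baumgartner \cite{baumgartner} and Towsner \cite{towsner}. Baumgartner calls a set large for an IP set if it meets every IP subset. Before his final construction he needs a partition lemma for large sets, a finite covering lemma, and a third lemma combining the two, and he must shrink the ambient IP set at every step of that construction. Towsner uses four lemmas and two nested infinite iterations, each of which builds a sequence of auxiliary colorings and ends with K\"onig's Lemma.

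In Section \ref{short} we do all the shrinking in advance, by minimizing one finite number for each $n$. After that, Baumgartner's three lemmas can be replaced by the observation that one explicitly defined set is closed under unions. The resulting proof is self-contained and has no case distinctions, auxiliary colorings, or compactness arguments.

The ingredients have clear ancestors. Our minimality condition says that each pattern which occurs is large in Baumgartner's sense, and the way we finish, by building one sequence and extracting a second from its unions, is his. Starting from a minimal object is the idea of Ellis's lemma, and the set $\cL$ in Lemma \ref{key} plays the part of the left ideal in that lemma's proof. Towsner \cite{unwind} has already translated Ellis's argument into countable terms, using transfinite recursion, and related it to Baumgartner's. What we add is the choice of a single chain by counting patterns, and the direct proof of Lemma \ref{key} that this allows. We have not found this argument in the literature.

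Proofs of Hindman's Theorem are also compared by the axioms they use (see \cite{simpson} for the systems involved). Blass, Hirst, and Simpson \cite{bhs} proved the theorem in $\ACAp$, and Towsner's argument can be carried out there as well (see \cite{lp}). Our short proof minimizes over all IP subsets, and we do not claim that it lies in $\ACAp$ as written. Section \ref{effective}, which is not needed for the theorem itself, recovers this bound by combining the counting of patterns with Towsner's half-matches and full-matches.

\section{A Short Proof of Hindman's Theorem}\label{short}

As usual, we work with unions of finite sets in place of sums. Let $\FIN$ be the collection of non-empty finite subsets of $\N=\{0,1,\ldots\}$. For $a,b\in\FIN$, write $a<b$ if $\max a<\min b$, and put $a^+=\max a+1$.

\begin{definition}
A set $\cS\subseteq\FIN$ is \emph{IP} if it has elements with arbitrarily large minimum and $a\cup b\in\cS$ whenever $a<b$ are in $\cS$. It is \emph{above $n$} if $\min a\geq n$ for all $a\in\cS$.

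For a finite or infinite sequence $x_0<x_1<\cdots$ in $\FIN$, we write $NU(x_0,x_1,\ldots)$ for the set of non-empty unions of finitely many of its terms.
\end{definition}

We require closure only under unions of sets with $a<b$, which is less than is required in \cite{towsner}. When the sequence is infinite, $NU(x_0,x_1,\ldots)$ is IP in either sense.

\begin{theorem}[Finite Unions Theorem]\label{unions}
For every $c:\FIN\to[1,r]$ there is an infinite sequence $x_0<x_1<\cdots$ such that $c$ is constant on $NU(x_0,x_1,\ldots)$.
\end{theorem}

Theorem \ref{sums} follows by giving $a\in\FIN$ the color of $\sum_{j\in a}2^j$, since this map is injective and takes disjoint unions to sums. From now on $c$ is fixed.

\begin{definition}
If $\min t\geq n$, the \emph{$n$-pattern} of $t$ is the function $f\mapsto c(f\cup t)$, defined on all subsets $f$ of $[0,n)$. We write $s\equiv_n t$ if $s$ and $t$ have the same $n$-pattern.

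An IP set $\cS$ above $n$ is \emph{$n$-minimal} if every $n$-pattern which occurs in $\cS$ occurs in every IP subset of $\cS$.
\end{definition}

There are only finitely many $n$-patterns. So every IP set has an $n$-minimal subset: among its IP subsets above $n$, take one in which the fewest $n$-patterns occur. Fix a chain
\[\FIN\supseteq\cS_0\supseteq\cS_1\supseteq\cS_2\supseteq\cdots\]
in which each $\cS_n$ is $n$-minimal.

\begin{lemma}\label{key}
For every $t\in\cS_n$ there are $d\in\cS_n$ and $u\in\cS_{d^+}$ such that $d\cup u\equiv_n u\equiv_n t$.
\end{lemma}

\begin{proof}
Consider the following subset of $\cS_n$:
\[\cL=\{d\cup u\mid d\in\cS_n,\ u\in\cS_{d^+},\ u\equiv_n t\}.\]
For each $d\in\cS_n$, the set $\cS_{d^+}$ is an IP subset of $\cS_n$ and so contains some $u\equiv_n t$. Hence $\cL$ has elements with arbitrarily large minimum. If $d\cup u<d'\cup u'$ are in $\cL$, then $d\cup u\cup d'$ is in $\cS_n$ and has the same maximum as $d'$, so $(d\cup u\cup d')\cup u'\in\cL$. Thus $\cL$ is an IP subset of $\cS_n$, and one of its elements has the $n$-pattern of $t$.
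\end{proof}

\begin{proof}[Proof of Theorem \ref{unions}]
Let $n_0=0$, pick any $t_0\in\cS_0$, and let $i=c(t_0)$. Given $t_k\in\cS_{n_k}$, Lemma \ref{key} provides $d_k\in\cS_{n_k}$ and $t_{k+1}\in\cS_{n_{k+1}}$, where $n_{k+1}=d_k^+$, such that
\[d_k\cup t_{k+1}\equiv_{n_k}t_{k+1}\equiv_{n_k}t_k.\]
Let $\cF_k=NU(d_0,\ldots,d_{k-1})\cup\{\emptyset\}$. The members of $\cF_k$ are subsets of $[0,n_k)$, and each member of $\cF_{k+1}$ is $f$ or $f\cup d_k$ for some $f\in\cF_k$. By induction on $k$, therefore, $c(f\cup t_k)=i$ for all $f\in\cF_k$.

Now $NU(d_k,d_{k+1},\ldots)$ is an IP subset of $\cS_{n_k}$, so it contains some $y_k\equiv_{n_k}t_k$. Thus
\[c(f\cup y_k)=i\quad\text{for all }f\in\cF_k.\]
Choose $k_0<k_1<\cdots$ so that $y_{k_j}\in\cF_{k_{j+1}}$ for every $j$, and let $x_j=y_{k_j}$. Then $x_0<x_1<\cdots$. A union of these sets with last term $x_j$ has the form $f\cup y_{k_j}$ with $f\in\cF_{k_j}$, so its color is $i$.
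\end{proof}

\section{A Proof in $\ACAp$}\label{effective}

The system $\ACAp$ is $\ACA$ together with the assertion that every set has an $\omega$-jump. We use one standard fact about it: it proves that every set belongs to a countable coded $\omega$-model of $\ACA$ (see \cite[Theorem 2.18]{sy}).

Inside such a model we can find $n$-minimal sets, but the whole chain need not belong to the model. We therefore need a version of Lemma \ref{key} which does not mention the chain. The definition below, and the two uses of K\"onig's Lemma, are adapted from \cite{towsner}. Counting patterns replaces the auxiliary colorings and the two arguments on the number of colors used there.

\begin{definition}
Let $\cS$ be an IP set above $n$ and let $\cT\subseteq\cS$ be an IP set above $m$. We call $(m,\cT)$ a \emph{half-match} for $(n,\cS)$ if every $t\in\cT$ has a \emph{witness}: a set $d\in\cS$ with $\max d<m$ and $d\cup t\equiv_n t$. It is a \emph{full-match} if the witness can always be chosen so that also $d\equiv_n t$.
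\end{definition}

\begin{lemma}[$\ACA$]\label{half}
If $\cS$ is an IP set above $n$, then $(n,\cS)$ has a half-match $(m,\cT)$ with $\cT$ computable from $\cS\oplus c$.
\end{lemma}

\begin{proof}
Among the IP subsets of $\cS$ computable from $\cS\oplus c$, let $\cR$ have the fewest $n$-patterns. This is an arithmetical condition on indices.

For each $n$-pattern $p$ occurring in $\cR$, search successively for $y_0<y_1<\cdots$ in $\cR$ such that no union of the sets found so far has pattern $p$. Some search must fail, since otherwise $NU(y_0,y_1,\ldots)$ would contradict the choice of $\cR$. So there is a finite, possibly empty, sequence $\cY_p$ in $\cR$ such that, for every $s\in\cR$ beyond all its terms, $f\cup s$ has pattern $p$ for some $f\in NU(\cY_p)\cup\{\emptyset\}$.

Fix $a\in\cR$ beyond all the $\cY_p$. Let $m=a^+$ and $\cT=\{t\in\cR\mid\min t\geq m\}$. If $t\in\cT$ has pattern $p$, take $f$ as above for $s=a\cup t$. Then $f\cup a$ is a witness for $t$.
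\end{proof}

\begin{lemma}[$\ACA$]\label{compose}
Suppose $(n_{j+1},\cT_{j+1})$ is a half-match for $(n_j,\cT_j)$ for each $j<k$. Let $t\in\cT_k$, let $d_j$ be a witness for $t$ at step $j$, and let $f\in NU(d_0,\ldots,d_{k-1})$. Then $f\cup t\equiv_{n_0}t$. If $d_j\equiv_{n_j}t$ for every $j<k$, then also $f\equiv_{n_0}t$.
\end{lemma}

\begin{proof}
We have $d_j\subseteq[n_j,n_{j+1})$ for each $j$. Write $f=g\cup d_j$, where $d_j$ is the last term of $f$ and $g\subseteq[n_0,n_j)$ is the union of the others. From $d_j\cup t\equiv_{n_j}t$ we get $f\cup t\equiv_{n_0}g\cup t$, so the first claim follows by induction on the number of terms. If $d_j\equiv_{n_j}t$, then $f\equiv_{n_0}g\cup t\equiv_{n_0}t$.
\end{proof}

\begin{lemma}[$\ACA$]\label{full}
If $\cS$ is $n$-minimal, then $(n,\cS)$ has a full-match.
\end{lemma}

\begin{proof}
Starting from $(n_0,\cT_0)=(n,\cS)$, use Lemma \ref{half} to choose a half-match $(n_{j+1},\cT_{j+1})$ for each $(n_j,\cT_j)$. Every $\cT_j$ is computable from $\cS\oplus c$, so this is an arithmetical recursion on indices.

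Consider the finitely branching tree of sequences $d_0,\ldots,d_{k-1}$ with $d_j\in\cT_j$ and $\max d_j<n_{j+1}$ such that $NU(d_0,\ldots,d_{k-1})$ omits some $n$-pattern occurring in $\cS$. As there are finitely many patterns, an infinite branch would generate an IP subset of $\cS$ omitting one of them, contrary to minimality. By K\"onig's Lemma, the tree has no node of length $k$ for some $k$.

Given $t\in\cT_k$, choose witnesses $d_0,\ldots,d_{k-1}$ for it. This sequence is not in the tree, so some $f\in NU(d_0,\ldots,d_{k-1})$ satisfies $f\equiv_n t$. We have $f\in\cS$ and $\max f<n_k$, and $f\cup t\equiv_n t$ by Lemma \ref{compose}. Hence $(n_k,\cT_k)$ is a full-match for $(n,\cS)$.
\end{proof}

\begin{theorem}
The Finite Unions Theorem is provable in $\ACAp$.
\end{theorem}

\begin{proof}
Let $M$ be a countable coded $\omega$-model of $\ACA$ containing $c$, and let $(n_0,\cT_0)=(0,\FIN)$. Suppose $\cT_j\in M$ is an IP set above $n_j$. Among its IP subsets in $M$, take one with the fewest $n_j$-patterns. In $M$ this subset is $n_j$-minimal, so Lemma \ref{full}, applied in $M$, gives a full-match $(n_{j+1},\cT_{j+1})$ for $(n_j,\cT_j)$ with $\cT_{j+1}\in M$. Taking least indices at each step makes this recursion arithmetical in the code of $M$.

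For any $k$, pick $t\in\cT_k$ and witnesses $d_j\equiv_{n_j}t$ for $j<k$. By Lemma \ref{compose}, every element of $NU(d_0,\ldots,d_{k-1})$ has color $c(t)$. So the finitely branching tree of sequences $d_0,\ldots,d_{k-1}$ with $d_j\subseteq[n_j,n_{j+1})$ and $NU(d_0,\ldots,d_{k-1})$ monochromatic is infinite. K\"onig's Lemma gives an infinite branch, which is the required sequence.
\end{proof}

\section{Conclusion}

The proof in Section \ref{short} needs only the fact that a non-empty set of natural numbers has a least element, applied once for each $n$, and Lemma \ref{key}. It does not improve the known bound on the logical strength of the theorem. Liu and Patey \cite{lp} have recently shown that every arithmetical coloring has a solution which does not compute $\emptyset^{(\omega)}$, but to our knowledge it remains open whether Hindman's Theorem is provable in $\ACA$.

\end{document}
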